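\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigO}{\mathrm{O}}
\newcommand{\Up}{\mathit{up}}
\newcommand{\Down}{\mathit{down}}

\title{Ranked Pairs and Greedy Acyclic Subgraphs in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy acyclic subgraph of a list of arcs is formed by taking the arcs in
order and keeping each one that closes no cycle with those already kept.
Tideman's ranked pairs voting rule is this computation on a list with one arc
for each pair of $n$ candidates. We give a deterministic algorithm that runs in
$\bigO(n^{2.92})$ time. The best earlier bound we know of is $\bigO(n^3)$,
obtained by maintaining the transitive closure. Our algorithm needs to know in
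advance only which pairs of vertices will be examined; the directions of the
arcs can be chosen adaptively. Its main tool is the pair-counting argument
with which Haeupler, Kavitha, Mathew, Sen, and Tarjan analyzed two-way search.
We use the argument to show that an outdated topological order predicts almost
all the decisions made at a vertex. This lets us compute a series of adaptively
chosen vector--matrix products before the vectors are known. The bound extends
to cycles and to equality constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the greedy way of making a directed graph acyclic. Some
terminology comes first. A vertex $x$ \emph{reaches} a vertex $y$ if there is a
path from $x$ to $y$; every vertex reaches itself. Two vertices are
\emph{related} if one reaches the other. A total order of the vertices is
\emph{topological} if every arc leads from a smaller vertex to a larger one.
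Given a list of $m$ arcs on $n$ vertices, examine the arcs in order,
\emph{rejecting} an arc $(u,v)$ if $v$ reaches $u$ by previously accepted arcs
and \emph{accepting} it otherwise. The accepted arcs form the \emph{greedy
acyclic subgraph}. The rejected arcs form the lexicographically least set of
arcs that meets every cycle.

The best-known instance is the \emph{ranked pairs} voting rule, proposed by
Tideman in 1987~\cite{Tideman,ZavistTideman}. The vertices are candidates. For
each two candidates there is an arc from the winner of their head-to-head
contest to the loser, and the arcs are listed by decreasing margin of victory.
The greedy acyclic subgraph has a unique topological order, which is the outcome
of the election. We take the margins as given, and we assume a fixed rule for
breaking ties. (Deciding whether a candidate wins under \emph{some} way of
breaking ties is NP-complete~\cite{BrillFischer}.)

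One can find the greedy acyclic subgraph by maintaining the transitive closure
of the accepted arcs. This takes $\bigO(n^3)$ time by the method of Ibaraki and
Katoh~\cite{IbarakiKatoh} and $\bigO(mn)$ time by that of
Italiano~\cite{Italiano}. For ranked pairs both bounds are cubic. Both are older
than the rule, and as far as we know they have not been improved by a polynomial
factor. The situation is different for Schulze's rule, the other prominent rule
defined by paths in the graph of margins. Its outcome can be found in subcubic
time by computing bottleneck paths~\cite{VWY,DuanPettie}, and its winners in
nearly quadratic time~\cite{SVX,AEH}. Ranked pairs seems harder, because each
decision depends on those before it. Indeed, finding its winner is
P-complete~\cite{CLP}. We show that it nevertheless has a truly subcubic
algorithm.

Two lines of work come close to the problem. The first is incremental cycle
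detection. Haeupler, Kavitha, Mathew, Sen, and Tarjan~\cite{HKMST} gave bounds of
$\bigO(m^{3/2})$ and $\bigO(n^{5/2})$, and later work~\cite{BFGT,BK,CKLMP} reduced
the time to $m^{1+o(1)}$. These algorithms either stop at the first cycle or
contract each cycle they find. Their bounds do not survive rejection, since a
rejected arc can cause a long search and leave the graph unchanged. The second
is transitive closure with advance knowledge. If the arcs to be added and their
order are known, bottleneck paths tell when each pair becomes related, and van
den Brand et al.~\cite{BFNP} extended this to approximate predictions of the
order. In our problem the set of added arcs is the unknown. The lookahead method
of Sankowski and Mucha~\cite{SankowskiMucha} spends at least linear time per
operation. Dadush et al.~\cite{DOSV} beat Italiano's bound for certain access
patterns that arise in computing maximum flows. Beating it in general would give
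a subcubic algorithm for online Boolean matrix--vector multiplication, which is
conjectured not to exist~\cite{HKNS}.

We solve the following problem, which we call \emph{scheduled orientation}. We
are given a \emph{schedule}, which is a list of $m\le\binom n2$ distinct
unordered pairs of vertices. A graph $G$ starts with no arcs. There is one
\emph{step} for each pair $\{x,y\}$, in order. In this step the algorithm reports
whether $x$ reaches $y$, $y$ reaches $x$, or neither. In the last case a user
chooses one of the arcs $(x,y)$ and $(y,x)$, and this arc is added to $G$. The
choice may depend on everything that has happened so far. The graph stays
acyclic, and \emph{every step leaves its pair related}.

To find a greedy acyclic subgraph, schedule the pairs of ends of the arcs in
order of first occurrence. At the step for an arc $(u,v)$, reject the arc if $v$
reaches $u$ and accept it otherwise; if $u$ and $v$ are unrelated, add it to $G$.
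An accepted arc that is not added does not affect reachability. A later arc with
the same ends is accepted exactly when it agrees with the direction in which
these ends are already related.

Our starting point is the analysis of two-way search by Haeupler et
al.~\cite{HKMST}, which builds on that of Katriel and
Bodlaender~\cite{KatrielBodlaender}. Their search is balanced: it stops at a
threshold in the topological order that has equally many forward and backward
traversals on the wrong side. If this number is $k$, then $\Omega(k^2)$ pairs
become related, and no pair can become related twice. They use this fact to pay
for searching. We use it to pay for errors of prediction. The schedule tells us
which vertices will be compared with a vertex $z$. It does not tell us which of
them will end up after $z$, but those that do nearly form a suffix of an old
topological order: if the balanced threshold has $k$ exceptions on each side,
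then $k^2$ pairs have become related since that order was computed. There are few
suffixes, so we can prepare for all of them at once.

In Section~\ref{sec:absorb} we speed up the classical closure algorithm for arcs
whose ends have changed little. In Section~\ref{sec:defer} we set the other arcs
aside and process them in batches. These two sections adapt familiar devices:
counting by blocks to locate the witnesses of a product~\cite{CKL}, answering
queries through a few recently updated vertices~\cite{RodittyZwick}, and merging
postponed updates by a rectangular matrix product~\cite{DemetrescuItaliano}. They
leave one obstacle, a vertex that receives many arcs in a short time. In
Section~\ref{sec:flush} we remove it by the balancing argument and obtain the
$\bigO(n^{2.92})$ bound. We also show that the problem becomes as hard as online
matrix--vector multiplication if the schedule is hidden or if the user may leave
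a pair unrelated. Section~\ref{sec:cycles} extends the algorithm to graphs with
cycles, and Section~\ref{sec:remarks} lists some open questions.

Our model is a random-access machine with words of $\bigO(\log n)$ bits. We use
one outside result. Le Gall~\cite{LeGall} showed that an $n\times\sqrt n$ matrix
and a $\sqrt n\times n$ matrix can be multiplied with $\bigO(n^{2.047})$
arithmetic operations. The exponent of matrix multiplication does not change when
the three dimensions are permuted. We call an integer product of two
$0$--$1$ matrices \emph{thin} if two of its dimensions are $n$ and the third is
$\bigO(\sqrt n)$. Allowing for the cost of the arithmetic, a thin product takes
$\bigO(n^{2.05})$ time. The algorithm has four parameters, whose roles we explain
as they arise:
\[
g=\lceil n^{0.92}\rceil,\qquad s=\lceil n^{0.21}\rceil,\qquad
c=\lceil n^{0.71}\rceil,\qquad q=\lceil n^{0.63}\rceil .
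\]

\section{Absorbing Arcs}\label{sec:absorb}

We maintain the reachability matrix $R$ of a subgraph $K$ of $G$. That is,
$R(x,y)=1$ if $x$ reaches $y$ in $K$, and $R(x,y)=0$ if not. Let
\[
D(v)=\{y\mid R(v,y)=1\},\qquad A(v)=\{x\mid R(x,v)=1\}.
\]
The graph $K$ only grows, so each entry of $R$ changes at most once.

To \emph{absorb} an arc is to add it to $K$ and update $R$. Consider an arc
$(u,v)$ with $R(u,v)=0$, and let
\[
X=A(u)\setminus A(v),\qquad Y=D(v)\setminus D(u).
\]
A path through the new arc leads from some $x\in A(u)$ to some $y\in D(v)$. If
$x\in A(v)$ or $y\in D(u)$, then $R(x,y)$ is already $1$. Hence we absorb the arc
by setting $R(x,y)=1$ for all $(x,y)\in X\times Y$. We have $u\in X$ and $v\in Y$,
and the entries in $X\times\{v\}$ and $\{u\}\times Y$ were all zero, so at least
$\max\{|X|,|Y|\}\ge1$ entries change. If we find $X$ and $Y$ by scanning, the time
is $\bigO(n+|X||Y|)$, which is $\bigO(n)$ per changed entry. Absorbing every arc
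in this way gives the classical $\bigO(n^3)$ bound.

We want to spend $\bigO(g)$ time per changed entry. The first task is to find $X$
and $Y$ without scanning all the vertices. For each vertex $v$ we store a
\emph{snapshot} $\bar D(v)\subseteq D(v)$ as a bit vector, and the \emph{backlog}
$D(v)\setminus\bar D(v)$ as a list. We partition the vertices once and for all into
$b=\lceil n/g\rceil$ \emph{blocks} $V_1,\dots,V_b$ of size at most $g$. For each
block $V_j$ and all vertices $u$ and $v$, equal or not, we store
\[
T_j(u,v)=|\bar D(u)\cap\bar D(v)\cap V_j| .
\]
We keep a second set of snapshots, backlogs, and tables for the sets $A(v)$.
Initially $R$ is the identity matrix and both snapshots of $v$ are $\{v\}$;
initialization takes $\bigO(n^2b)=\bigO(n^{2.08})$ time. When an entry $R(x,y)$
changes, we append $y$ to one backlog of $x$ and $x$ to one backlog of $y$. The
snapshots and tables stay as they are. A vertex is \emph{stale} if one of its two
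backlogs has more than $g$ entries, and \emph{fresh} otherwise.

\begin{lemma}\label{lem:list}
If $u$ and $v$ are fresh, then $Y=D(v)\setminus D(u)$ can be listed in
$\bigO(g(1+|Y|))$ time, and $X=A(u)\setminus A(v)$ in $\bigO(g(1+|X|))$ time.
\end{lemma}

\begin{proof}
For each $j$, start a counter at $T_j(v,v)-T_j(u,v)$, which is the size of
$(\bar D(v)\setminus\bar D(u))\cap V_j$. For each $y$ in the backlog
$D(u)\setminus\bar D(u)$ that lies in $\bar D(v)$, subtract one from the counter of
the block containing $y$. Counter $j$ now equals the size of
$(\bar D(v)\setminus D(u))\cap V_j$. Scan each block whose counter is positive. Each
scan takes $\bigO(g)$ time and finds at least one member of $Y$. The members of
$Y$ outside $\bar D(v)$ are in the backlog of $v$, which we scan too. Apart from the
block scans, the time is $\bigO(b+g)=\bigO(g)$. The argument for $X$ is symmetric.
\end{proof}

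Call an arc $(u,v)$ with $R(u,v)=0$ \emph{cheap} if $u$ and $v$ are fresh and
$|Y|\le g$. For such an arc $|X||Y|\le g|X|$, so we have the following.

\begin{corollary}\label{cor:cheap}
A cheap arc can be absorbed in $\bigO(g)$ time per entry of $R$ that changes.
\end{corollary}

To \emph{refresh} a vertex is to bring both its snapshots up to date, empty its
backlogs, and correct the tables. We refresh vertices in groups.

\begin{lemma}\label{lem:refresh}
Any $\bigO(s)$ vertices can be refreshed in $\bigO(n^{2.05})$ time. If only stale
vertices are refreshed, the total number of vertex refreshes is at most $2n^2/g$.
\end{lemma}

\begin{proof}
First update the snapshots of all the given vertices. Form a matrix with one row
for each given vertex $z$ and each block $V_j$, namely the indicator vector of
$\bar D(z)\cap V_j$. There are $\bigO(sb)=\bigO(n^{0.29})$ rows. Multiply this by the
matrix whose columns are the indicator vectors of all the sets $\bar D(v)$. This thin
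product gives $T_j(z,v)=T_j(v,z)$ for all $j$, all given $z$, and all $v$. No other
table entry changes. Treat the tables for the sets $A(v)$ in the same way.

Each entry of $R$ adds at most two items to backlogs, and refreshing a stale
vertex removes more than $g$ items. This gives the second statement.
\end{proof}

\section{Deferring Arcs}\label{sec:defer}

We cannot afford a thin product for each vertex that becomes stale. Instead we
\emph{defer} the arcs that are not cheap: we add them to $G$ but not to $K$. The
algorithm runs in \emph{phases}. At the start of a phase $K=G$. During the phase
some vertices become \emph{hubs}, and they remain hubs until the phase ends. Every
arc added at a hub is deferred. A phase ends as soon as it has $s$ hubs, or it has
done $gs$ steps, or the schedule is exhausted. Unless we say otherwise,
``reaches'' refers to the current graph $G$.

For each hub $z$ we keep a \emph{forward set} $F(z)$ and a \emph{backward set}
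$B(z)$, as bit vectors, and two \emph{pending lists} $P_F(z)$ and $P_B(z)$. We also
keep a matrix $H$ indexed by pairs of hubs. They satisfy three invariants.

\begin{enumerate}
\item[(I1)] Every deferred arc has at least one end that is a hub.
\item[(I2)] Let $z$ be a hub. The set $F(z)$ contains $z$, and it contains $D(x)$
whenever it contains $x$. Every vertex in $F(z)$ or $P_F(z)$ is reached from $z$. If
$(z,v)$ is a deferred arc and $v$ is not a hub, then $v$ is in $F(z)$ or $P_F(z)$.
The same holds for $B(z)$ and $P_B(z)$, with all arcs reversed and $A$ in place of
$D$.
\item[(I3)] $H(z,z')=1$ if and only if $z$ reaches $z'$.
\end{enumerate}

Let $\Up(y)$ be the set of hubs that reach $y$, and let $\Down(x)$ be the set of
hubs that $x$ reaches. These sets let us make the report required in each step.

\begin{lemma}\label{lem:query}
Suppose the invariants hold. Then $x$ reaches $y$ if and only if $R(x,y)=1$ or
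$\Down(x)\cap\Up(y)\ne\emptyset$. If no pending list has more than $c$ entries,
then each of $\Down(x)$ and $\Up(y)$ can be computed in $\bigO(sc)$ time.
\end{lemma}

\begin{proof}
By (I1), a path that contains no hub lies in $K$. This gives the first statement.

Say that a hub $z$ \emph{sees} $y$ if $y\in F(z)$ or $R(v,y)=1$ for some $v$ in
$P_F(z)$. By (I2), a hub that sees $y$ reaches $y$. Conversely, consider a path from
a hub to $y$, and let $z'$ be the last hub on it. We claim that $z'$ sees $y$. If
$z'=y$, then $y\in F(z')$. Otherwise let $v$ follow $z'$ on the path. The part of the
path from $v$ to $y$ contains no hub, so $y\in D(v)$. If the arc $(z',v)$ is in $K$,
then $v\in D(z')\subseteq F(z')$. If it is deferred, then $v$ is in $F(z')$ or
$P_F(z')$ by (I2). In every case $z'$ sees $y$.

It follows that $\Up(y)$ consists of the hubs $z$ such that $H(z,z')=1$ for some hub
$z'$ that sees $y$. Finding the hubs that see $y$ takes $\bigO(sc)$ time, and
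consulting $H$ takes $\bigO(s^2)=\bigO(sc)$ time. The computation of $\Down(x)$ is
symmetric.
\end{proof}

When the user chooses an arc $(u,v)$, we call the procedure \textsc{Add} of
Figure~\ref{fig:add}. It absorbs the arc if the arc is cheap and neither end is a
hub. Otherwise it makes sure that one end is a hub and defers the arc.

\begin{figure}[ht]
\centering
\begin{minipage}{0.9\textwidth}
\small
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\textbf{procedure} \textsc{Make-Hub}(vertex $z$)\\
\>compute $\Up(z)$ and $\Down(z)$\\
\>declare $z$ a hub; $F(z)=D(z)$; $B(z)=A(z)$; make $P_F(z)$ and $P_B(z)$ empty\\
\>fill in the column of $z$ in $H$ from $\Up(z)$ and its row from $\Down(z)$; $H(z,z)=1$\\[8pt]
\textbf{procedure} \textsc{Add}(vertex $u$, vertex $v$)\\
\>\textbf{if} neither $u$ nor $v$ is a hub \textbf{then}\\
\>\>\textbf{if} $u$ is stale \textbf{then} \textsc{Make-Hub}($u$)\\
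\>\>\textbf{else if} $v$ is stale \textbf{then} \textsc{Make-Hub}($v$)\\
\>\>\textbf{else} list $Y=D(v)\setminus D(u)$; \textbf{if} $|Y|>g$ \textbf{then} \textsc{Make-Hub}($u$)\\
\>compute $\Up(u)$ and $\Down(v)$; set $H(z,z')=1$ for all $z\in\Up(u)$, $z'\in\Down(v)$\\
\>\textbf{if} neither $u$ nor $v$ is a hub \textbf{then}\\
\>\>absorb $(u,v)$\\
\>\>\textbf{for} each entry $R(x,y)$ that changed and each hub $z$ \textbf{do}\\
\>\>\>\textbf{if} $x\in F(z)$ \textbf{then} add $y$ to $F(z)$\\
\>\>\>\textbf{if} $y\in B(z)$ \textbf{then} add $x$ to $B(z)$\\
\>\textbf{else}\\
\>\>\textbf{if} $u$ is a hub \textbf{then} append $v$ to $P_F(u)$\\
\>\>\textbf{if} $v$ is a hub \textbf{then} append $u$ to $P_B(v)$
\end{tabbing}
\end{minipage}
\caption{Adding an arc $(u,v)$ such that $u$ does not yet reach $v$. All sets
$\Up$ and $\Down$ refer to the graph before the addition.}
\label{fig:add}
\end{figure}

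To keep the pending lists short, we \emph{flush} hubs between steps. A flush of $z$
uses a set $U$ of vertices that $z$ reaches, including all of $P_F(z)$, and a set $L$
of vertices that reach $z$, including all of $P_B(z)$. It adds
$\bigcup_{v\in U}D(v)$ to $F(z)$, adds $\bigcup_{v\in L}A(v)$ to $B(z)$, and empties
both pending lists. Section~\ref{sec:flush} says when and how to flush.

At the end of a phase we compute $\Down(x)$ and $\Up(x)$ for every vertex $x$. One
thin product then gives $|\Down(x)\cap\Up(y)|$ for all $x$ and $y$. We set $R(x,y)=1$
wherever this number is positive, and we extend the backlogs accordingly. By
Lemma~\ref{lem:query}, $R$ is now the reachability matrix of $G$, so we have absorbed
all the deferred arcs. Finally we refresh the hubs and return them to the status of
ordinary vertices.

\begin{theorem}\label{thm:correct}
Whatever flushes are done, the algorithm makes a correct report in every step.
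\end{theorem}

\begin{proof}
By Lemma~\ref{lem:query} it suffices to verify the invariants. They hold at the start
of a phase, when there are no hubs and no deferred arcs.

Consider \textsc{Make-Hub}($z$). It preserves (I1), and it preserves (I2) for the
older hubs. Before the call, (I1) implies that every deferred arc at $z$ has a hub as
its other end. Thus (I2) asks nothing about deferred arcs at $z$, and the sets $D(z)$
and $A(z)$ meet its other requirements. The new entries of $H$ are correct by
Lemma~\ref{lem:query}.

Consider the rest of \textsc{Add}($u,v$). A hub $z$ reaches a hub $z'$ after the
addition exactly when it did so before, or when $z$ reached $u$ and $v$ reached $z'$.
Hence (I3) is preserved. Suppose the arc is deferred. Then it has a hub as an end, and
it is recorded at each such end, so (I1) and (I2) hold. Suppose the arc is absorbed.
The loop adds to $F(z)$ only vertices that are reachable in the new $K$ from the old
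$F(z)$. It adds all of these: if $x$ is in the old $F(z)$ and now reaches $y$ in $K$,
then either $y$ is in the old $F(z)$ or the entry $R(x,y)$ has just changed. So the new
$F(z)$ is the set of vertices reachable in $K$ from the old one, and it satisfies
(I2). The same goes for $B(z)$.

A flush adds to $F(z)$ a union of sets $D(v)$ such that $z$ reaches $v$, and this
union contains $P_F(z)$. It treats $B(z)$ symmetrically. Hence it preserves (I2).
\end{proof}

We now bound everything except the cost of flushing.

\begin{lemma}\label{lem:phases}
Over all phases, $\bigO(n^2/g)$ hubs are made. The number of phases is
$\bigO(n^2/(gs))$.
\end{lemma}

\begin{proof}
Every hub is stale when it is refreshed. This is clear if it was stale when it became
a hub. Otherwise it is the tail $u$ of an arc for which $|Y|>g$. The set $Y$ is
disjoint from $\bar D(u)$, and it is contained in $D(u)$ once the deferred arcs have
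been absorbed, so again the hub is stale. Lemma~\ref{lem:refresh} now gives the first
bound. Every phase but the last has $s$ hubs or $gs$ steps, and there are fewer than
$n^2$ steps. This gives the second.
\end{proof}

\begin{lemma}\label{lem:rest}
If no pending list ever has more than $c$ entries, the algorithm spends
$\bigO(n^{2.92})$ time outside of flushes.
\end{lemma}

\begin{proof}
Each step computes $\bigO(1)$ sets $\Up$ and $\Down$ and updates $H$. This takes
$\bigO(sc)=\bigO(n^{0.92})$ time per step. Initializing the bit vectors of a hub takes
$\bigO(n)$ time, for a total of $\bigO(n^3/g)$. Only cheap arcs are absorbed by
\textsc{Add}. By Corollary~\ref{cor:cheap}, absorbing them and updating the forward and
backward sets takes $\bigO(g+s)$ time per changed entry of $R$.

If \textsc{Add} lists $Y$ and finds that $|Y|>g$, the listing takes $\bigO(g|Y|)$ time.
Charge $\bigO(g)$ to each entry $R(u,y)$ with $y\in Y$. These entries are zero now and
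will be one at the end of the phase. Since $u$ becomes a hub only once in the phase,
no entry is charged twice. Thus the total for absorbing and listing is $\bigO(n^2g)$.

Ending a phase takes $\bigO(nsc+n^2)$ time plus $\bigO(1)$ thin products, which is
$\bigO(n^{2.05})$ time. By Lemma~\ref{lem:phases} there are $\bigO(n^{0.87})$ phases.
\end{proof}

\section{Threshold Flushing}\label{sec:flush}

A flush multiplies the indicator vector of $U$ by the matrix $R$. Done directly, this
takes $\bigO(n)$ time per member of $U$. Almost every step can involve a hub, so the
total would again be cubic. Nor can we wait and do many flushes together, because the
pending lists would grow too long. We do most of the work ahead of time instead,
although $U$ is not yet known. This is the only place where we look ahead in the
schedule.

At the start of a phase we make a copy $R_0$ of $R$, and we write $D_0(v)$ and
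$A_0(v)$ for the corresponding sets. We order the vertices by non-decreasing
$|A_0(v)|$, breaking ties arbitrarily, and denote this order by ``$<$''. If $x$ reaches
$y\ne x$ at this time, then $A_0(x)$ is a proper subset of $A_0(y)$, so the order is
topological. We do not update it during the phase. We do keep lists of the vertices in
$D(v)\setminus D_0(v)$ and in $A(v)\setminus A_0(v)$, which we call the \emph{gains} of
$v$. This costs $\bigO(1)$ time per changed entry of $R$.

Next we read the next $gs$ pairs of the schedule, or all the remaining pairs if there
are fewer. These include all the pairs of the phase. For each vertex $z$, we take the
pairs that contain $z$, in schedule order, and cut them into consecutive \emph{chunks}
of exactly $c$ pairs. We ignore the remainder, which has fewer than $c$ pairs. There
are at most $2gs/c$ chunks in all. The \emph{members} of a chunk of $z$ are the $c$
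vertices that it pairs with $z$.

Consider a chunk with members $v_1<v_2<\dots<v_c$. For each multiple $i$ of $q$ with
$0\le i\le c$, we compute two integer vectors, a \emph{suffix sum} and a \emph{prefix
sum}:
\[
\sigma_i=\sum_{j>i}R_0(v_j,\cdot),\qquad \pi_i=\sum_{j\le i}R_0(\cdot,v_j).
\]
Here $R_0(v,\cdot)$ is a row of $R_0$ and $R_0(\cdot,v)$ is a column. The number of sums
of each kind, over all the chunks, is at most $(2gs/c)(c/q+1)=\bigO(gs/q)=\bigO(\sqrt n)$.
Hence two thin products give them all. (Cutting sorted lists into groups, so that whole
groups can be handled by matrix multiplication, goes back to
Matou\v{s}ek~\cite{Matousek}.) The preparation for a phase takes $\bigO(n^{2.05})$ time.

Whenever a step finishes a chunk of a vertex $z$ that is then a hub, we flush $z$. Let
$v_1<\dots<v_c$ be the members of the chunk. Each of them is now related to $z$, in a
direction that we learned at its step. Let $U$ be the set of members that $z$ reaches,
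and let $L$ be the set of members that reach $z$. These sets partition the members.

We place a threshold after position $\ell=|L|$. Let $k$ be the number of vertices of
$U$ among $v_1,\dots,v_\ell$. Then $L$ has $\ell-k$ vertices among $v_1,\dots,v_\ell$,
so it has exactly $k$ among $v_{\ell+1},\dots,v_c$. The threshold is therefore balanced:
it has $k$ exceptions on each side. We call $k$ the \emph{error} of the flush. For
example, if the members in increasing order belong to $L,U,L,L,U,L,U,U$, then $\ell=4$
and $k=1$, and the exceptions are $v_2$ and $v_6$.

Let $i=q\lfloor\ell/q\rfloor$. The sets $U$ and $\{v_{i+1},\dots,v_c\}$ differ in at most
$2k+q$ vertices. Starting from $\sigma_i$, we add or subtract one row of $R_0$ for each
such vertex and obtain $\sum_{v\in U}R_0(v,\cdot)$. The positive coordinates of this
vector are the vertices in $\bigcup_{v\in U}D_0(v)$. We add them to $F(z)$, and we also
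add the gains $D(v)\setminus D_0(v)$ of each $v\in U$. In the same way, starting from
$\pi_i$, we add $\bigcup_{v\in L}A(v)$ to $B(z)$. Then we empty the pending lists of $z$.
The time is $\bigO(n(k+q))$ plus the total length of the lists of gains of the members.

\begin{lemma}\label{lem:short}
This procedure is a flush in the sense of Section~\ref{sec:defer}, and no pending list
ever has more than $c$ entries.
\end{lemma}

\begin{proof}
An entry is appended to a pending list of $z$ only in a step whose pair contains $z$,
and only if $z$ is a hub. If this pair belongs to a chunk, then $z$ is flushed when the
chunk is finished, unless the phase ends first. Thus all the entries of the pending lists
of $z$ come from the current chunk or from the remainder, and there are at most $c$ of
them. At a flush, $P_F(z)\subseteq U$ and $P_B(z)\subseteq L$ by (I2).
\end{proof}

A single flush can have an error as large as $c/2$, in which case the precomputed sums
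are of no use. The next two lemmas show that this is rare. They are the counterpart of
the bound of Haeupler et al.\ on the number of arcs traversed by two-way search.

\begin{lemma}\label{lem:pairs}
For a flush with error $k$, there are at least $k^2$ ordered pairs $(x,y)$ of members of
the chunk such that $x$ reaches $y$ at the time of the flush but did not at the start of
the phase.
\end{lemma}

\begin{proof}
Let $x$ be one of the $k$ vertices of $L$ above the threshold, and let $y$ be one of the
$k$ vertices of $U$ below it. Now $x$ reaches $z$ and $z$ reaches $y$. But $y<x$, and the
order was topological at the start of the phase, so $x$ did not reach $y$ then.
\end{proof}

\begin{lemma}\label{lem:errors}
There are at most $n^2/c$ flushes, and the sum of their errors is at most
$n^2\sqrt{s/c}$.
\end{lemma}

\begin{proof}
A flush finishes a chunk of $c$ steps, and a step belongs to at most two chunks. Hence
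there are at most $2m/c\le n^2/c$ flushes.

Fix an ordered pair $(x,y)$. Lemma~\ref{lem:pairs} can count it only in the one phase in
which $x$ comes to reach $y$. The pairs of the schedule are distinct, so different chunks
of the same vertex have no member in common. Thus $(x,y)$ is counted at most once for
each hub of that phase, and at most $s$ times in all. It follows that the squares of the
errors sum to at most $sn^2$. By the Cauchy--Schwarz inequality, the errors sum to at
most $\sqrt{(n^2/c)\cdot sn^2}$.
\end{proof}

\begin{theorem}\label{thm:main}
The algorithm solves the scheduled orientation problem deterministically in
$\bigO(n^{2.92})$ time.
\end{theorem}

\begin{proof}
It is correct by Theorem~\ref{thm:correct} and Lemma~\ref{lem:short}. By
Lemmas~\ref{lem:rest} and~\ref{lem:short}, it remains to bound the time for preparing and
doing the flushes. Preparation takes $\bigO(n^{2.05})$ time in each of $\bigO(n^{0.87})$
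phases. By Lemma~\ref{lem:errors}, correcting the precomputed sums takes time
\[
\bigO\bigl(n^3q/c+n^3\sqrt{s/c}\,\bigr)=\bigO(n^{2.92}+n^{2.75}).
\]
Within a phase, the gains of a vertex are scanned at most once for each hub. Each entry
of $R$ contributes to two lists of gains in one phase at most. Hence scanning the gains
takes $\bigO(sn^2)$ time.
\end{proof}

The reduction in Section~\ref{sec:intro} now gives the result we set out to prove.

\begin{corollary}\label{cor:rp}
The greedy acyclic subgraph of a list of $m$ arcs on $n$ vertices can be found in
$\bigO(n^{2.92}+m)$ time. Given the margins and the order in which ties are broken, the
ranked pairs ordering of $n$ candidates can be found in $\bigO(n^{2.92})$ time.
\end{corollary}

The algorithm relies on fast matrix multiplication, on knowing the schedule, and on the
rule that each step leaves its pair related. Standard reductions~\cite{HKNS} indicate that
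none of the three can be dropped. In \emph{online vector--matrix multiplication} we are
given an $n\times n$ Boolean matrix $M$ and then $n$ Boolean row vectors $w_1,\dots,w_n$,
and we must output the Boolean product $w_tM$ before seeing $w_{t+1}$.

\begin{theorem}\label{thm:lower}
An algorithm for scheduled orientation with running time $T(n)$ can multiply two
$n\times n$ Boolean matrices in $T(3n)+\bigO(n^2)$ time. It can do online vector--matrix
multiplication in the same time if either (a) it does not read the schedule in advance,
or (b) it allows the user to add no arc when a pair is unrelated.
\end{theorem}

\begin{proof}
Use vertices $x_t$, $y_i$, and $z_j$ for $1\le t,i,j\le n$. Schedule the pairs
$\{y_i,z_j\}$ with $M(i,j)=1$ first. Then, for each $t$ in turn, schedule the pairs
$\{x_t,y_i\}$ with $w_t(i)=1$, followed by all the pairs $\{x_t,z_j\}$. Direct every arc
from an $x$ to a $y$, from a $y$ to a $z$, or from an $x$ to a $z$. Each pair of the first
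two kinds is unrelated at its step, so its arc is added. At the step for $\{x_t,z_j\}$,
vertex $x_t$ reaches $z_j$ exactly when $(w_tM)(j)=1$.

Taking the $w_t$ to be the rows of a second matrix gives the first statement. In case (a)
the same construction works with the vectors arriving one at a time. In case (b), schedule
all the pairs $\{x_t,y_i\}$, so that the schedule does not depend on the vectors, and add
no arc when $w_t(i)=0$.
\end{proof}

\section{Cycles and Ties}\label{sec:cycles}

The user need not keep the graph acyclic. In the \emph{general} orientation problem, the
step for a pair $\{x,y\}$ reports whether $x$ reaches $y$ and whether $y$ reaches $x$. The
user may then add either, both, or neither of $(x,y)$ and $(y,x)$, provided that $x$ and
$y$ are related afterward.

Two changes to the algorithm suffice. First, we call \textsc{Add} for each chosen arc
whose tail does not already reach its head. A step can now make two hubs, so we end a phase
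when it has at least $s$ hubs, and it may have $s+1$. Second, a member of a chunk of $z$
can both reach $z$ and be reached from $z$. At a flush we therefore use
Lemma~\ref{lem:query} to find the current set $U$ of members that $z$ reaches and the
current set $L$ of members that reach $z$. Every member is in at least one of them. We
update $F(z)$ using a threshold after position $c-|U|$, and we update $B(z)$ using a
threshold after position $|L|$. Each threshold is balanced, the first between $U$ and its
complement and the second between $L$ and its complement, and each has its own error.

\begin{theorem}\label{thm:general}
The general orientation problem can be solved deterministically in $\bigO(n^{2.92})$ time.
\end{theorem}

\begin{proof}
Nothing in Sections~\ref{sec:absorb} and~\ref{sec:defer} uses acyclicity, and
Lemma~\ref{lem:short} is unaffected. Finding $U$ and $L$ takes $\bigO(c)$ reachability
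queries per flush, or $\bigO(n^2)$ queries in all, each taking $\bigO(sc)$ time.

We must check Lemma~\ref{lem:pairs}. Consider the threshold for $F(z)$. Let $x\notin U$ be
an exception above it, and let $y\in U$ be an exception below it. Since $x$ is related to
$z$ and is not in $U$, it reaches $z$, and hence it reaches $y$. On the other hand $y$ does
not reach $x$, or else $x$ would be in $U$. If $x$ had reached $y$ at the start of the
phase, $A_0(x)$ would therefore be a proper subset of $A_0(y)$, giving $x<y$. This
contradicts the choice of $x$ and $y$. The argument for the threshold for $B(z)$ is
symmetric. The proofs of Lemma~\ref{lem:errors} and Theorem~\ref{thm:main} now apply to
each threshold separately, with $s+1$ in place of $s$.
\end{proof}

In particular, the greedy computation can include ties.

\begin{corollary}
Given a list of $m$ constraints on $n$ real variables, each of the form $x<y$ or $x=y$,
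keep each constraint in turn if it is satisfiable together with those already kept. The
kept constraints can be found in $\bigO(n^{2.92}+m)$ time.
\end{corollary}

\begin{proof}
Represent a kept constraint $x<y$ by the arc $(x,y)$, and a kept constraint $x=y$ by two
opposite arcs. A system of constraints is satisfiable exactly when no arc of the first kind
lies on a cycle. In a satisfiable system, if $x$ reaches $y$ but $y$ does not reach $x$,
then $x<y$ is implied. If each reaches the other, then $x=y$ is implied. If they are
unrelated, any one constraint on them can be added without destroying satisfiability. Thus
the report for $\{x,y\}$ decides the first constraint on this pair, and the step leaves the
pair related. The implied relation never changes afterward, so it decides all later
constraints on the same pair. Apply Theorem~\ref{thm:general}.
\end{proof}

\section{Remarks}\label{sec:remarks}

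We do not expect the exponent $2.92$ to be the best possible, and the algorithm is not a
practical one. The errors of prediction account for only $\bigO(n^{2.75})$ of the time. The
dominant costs come from balancing the length of the pending lists against the number of
precomputed sums. It would be interesting to match the $\bigO(n^{2.69})$ bound for
bottleneck paths~\cite{DuanPettie}, which applies when the added arcs are known in advance.

The algorithm reads only $gs=\bigO(n^{1.13})$ pairs ahead, and less lookahead still gives a
polynomial saving. For $0<\delta\le0.06$, take $g$, $s$, $c$, and $q$ to be
$n^{1-\delta}$, $n^{2\delta}$, $n^{1-3\delta}$, and $n^{1-4\delta}$, rounded up. Every
matrix product then has a dimension that is $\bigO(n^{0.3})$, so it takes $n^{2+o(1)}$
time~\cite{LeGall}. The same analysis gives a running time of $n^{3-\delta+o(1)}$ with a
lookahead of $\bigO(n^{1+\delta})$ pairs.

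Theorem~\ref{thm:lower} does not apply to the greedy acyclic subgraph itself, since its
proof needs to know whether an accepted arc was already implied. What the greedy problem
can do is test whether a Boolean product consists entirely of ones. List the arcs
$(x_t,y_i)$ and $(y_i,z_j)$ that represent the two matrices, and then list all the arcs
$(z_j,x_t)$. The latter are all rejected exactly when the product has no zero. We do not
know whether the greedy problem is as hard as computing the product, or whether it can be
solved in subcubic time when the arcs arrive on-line.

Finally, our bound improves on $\bigO(mn)$ only when $m$ exceeds $n^{1.92}$. This covers
ranked pairs, but it leaves open whether greedy acyclic subgraphs of sparser graphs can be
found polynomially faster than by maintaining the transitive closure.

\end{document}
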